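\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\nopagebreak\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\FPP}{\mathrm{FPP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fixed points in towers of monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a tamely ramified rational map with no exceptional set has
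fixed-point proportion zero, and we give a formula for this proportion
for every separable map. The tame case of a question of Bridy, Jones,
Kelsey and Lodge on periodic points over finite fields thus has a
positive answer. By changing the normalization of classical covers we
show that the answer is negative in the wild case, and we find dynamical
Belyi maps of positive fixed-point proportion which are neither
Chebyshev nor Latt\`es maps.
\end{abstract}

\tableofcontents

\section{Introduction}

A rational map $f$ of degree $d\geq 2$ carries a tower of finite
permutation groups, the monodromy groups $\Mon(f^n)$ of its iterates.
The proportion of elements of $\Mon(f^n)$ which fix one of the $d^n$
sheets is nonincreasing in $n$. Its limit $\FPP(f)$, first studied by
Odoni \cite{Odo}, is the {\em fixed-point proportion} of $f$. Through
Chebotarev's theorem it controls how many points of $f$ are periodic
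over finite fields. It vanishes for a generic map, but not for Chebyshev
or Latt\`es maps. The latter possess an {\em exceptional set}, that is,
a nonempty finite set $\Gamma$ with
\[ f^{-1}(\Gamma)-C_f=\Gamma , \]
where $C_f$ is the critical set \cite{MS}. Bridy, Jones, Kelsey and
Lodge \cite{BJKL} asked whether, for a map over $\F_q$ with no
exceptional set, the proportion of periodic points in $\IP^1(\F_{q^n})$
must have lower limit zero.

Our main result (Theorem \ref{thm:main}) is that $\FPP(f)=0$ for every
tamely ramified map with no exceptional set, over any algebraically
closed field. Nothing is assumed about the degree, the monodromy group
or the critical orbits. The question therefore has a positive answer for
all tame maps, as does its analogue over number fields (Corollary
\ref{cor:periodic}). Without tameness the answer is negative: for every
prime power $q\geq 3$, the separable map
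\[ f(z)=\frac{1}{z(z-1)^{q-1}} \]
has no exceptional set, and yet it permutes a proportion $(q-2)/(q-1)$
of $\F_{q^n}^*$ for all $n$ (Theorem \ref{thm:wild}).

Our examples draw on Pilgrim's work on dessins and Hubbard trees
\cite{Pil}. There a dynamical system is viewed as a covering together
with a {\em normalization}, which identifies domain and range. The
normalization yields a recursion for the monodromy of the iterates, and
different normalizations of one dessin yield different towers. We proceed
in three steps. First, we turn the general recursion into an operator on
class functions of the limit group of the tower. The indicator function
of the elements with a fixed end is invariant under this operator.
Second, invariance forces this function to be governed by the Galois
covers which are periodic under pullback by $f$. The outcome is a
formula for $\FPP(f)$, valid for all separable maps (Theorem
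\ref{thm:formula}). It shows, for instance, that $\FPP(f)$ is rational
for every complex map other than the power, Chebyshev and Latt\`es maps,
which the statement sets aside. Finally, we vary the normalization of a
fixed cover. The Chebyshev dessin alone gives dynamical Belyi maps with
$\FPP=0$, and others with $\FPP=1/2$ which are neither Chebyshev nor
Latt\`es maps (Theorem \ref{thm:examples}). The formula reduces
$\FPP(f)$ to a sequence of orbit counts. We do not give a finite
algorithm for evaluating it, nor a list of all maps for which it is
positive.

\head{Earlier work.} Juul, Kurlberg, Madhu and Tucker \cite{JKMT}
treated maps whose towers are full iterated wreath products. Jones
\cite{Jon} proved vanishing for postcritically finite polynomials with
no exceptional set. This was extended in \cite{BJKL} to postcritically
finite rational maps of prime degree or with doubly transitive
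monodromy. Fari\~na-Asategui and Radi \cite{FR} settled the case of
complex polynomials, where only Chebyshev polynomials have positive
proportion, and their framework also covers some rational maps. The
arguments of \cite{Jon,BJKL,FR} use that the numbers of fixed points at
successive levels form a martingale. This can fail for rational maps,
and we do not need it. We have not compared our statements in detail
with the recent preprint \cite{Ra2} on the same subject, and there may
be overlap with it.

The general form of the recursion is the standard one for iterated
monodromy groups \cite{Nek}. Complex maps with a nontrivial periodic
cover are Pakovich's generalized Latt\`es maps \cite{Pak}. Cosets in
which every element has exactly one fixed point are the basis of the
theory of exceptional covers \cite{GMS}, and Radi \cite{Ra1} used them
to construct groups of positive fixed-point proportion.

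\head{Organization of this paper.} In \S 2 we set up the tower and its
recursion. In \S 3 we introduce the operator and the periodic covers. In
\S 4 we prove the formula, and in \S 5 we deduce the main result and its
arithmetic consequences. The examples are in \S 6.

\section{Towers of monodromy groups}

\head{Convention.} The field $k$ is algebraically closed, and
$f\in k(z)$ is separable of degree $d\geq 2$. We call $f$ {\em tame} if
its local degrees $\deg_z f$ are all nonzero in $k$. Representations are
complex, continuous and finite dimensional.

\head{Notation.}
\begin{itemize}
\item $P_f=\bigcup_{n>0}f^n(C_f)$, the postcritical set;
\item $T_n$, the set of the $d^n$ roots of $f^n(z)=t$, where $t$ is
transcendental over $k$;
\item $T$, the rooted tree with levels $T_n$, in which $v$ is joined to
$f(v)$;
\item $K$, the field generated over $k$ by all vertices of $T$;
\item $G=\Gal(K/k(t))$, with Haar probability measure $\mu$ and inner
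product $\ip{\cdot}{\cdot}$ on $L^2(G)$;
\item $G_v$, the stabilizer of the vertex $v$;
\item $X_n(g)$, the number of fixed points of $g\in G$ in $T_n$;
\item $A$, the closed set of elements of $G$ which fix an end of $T$.
\end{itemize}

The group $G$ is transitive on $T_n$, and its image there is
$\Mon(f^n)$. An element lies in $A$ exactly when it has a fixed point on
every level. Hence
\[ \FPP(f)=\mu(A). \]

\head{The recursion.} For $v\in T_1$, choose a $k$-isomorphism $\iota_v$
from $K$ onto the subfield generated by $v$ and its iterated preimages,
with $\iota_v(t)=v$. This subfield is Galois over $k(v)$. So
\[ s_v:G_v\to G,\qquad s_v(g)=\iota_v^{-1}\,g\,\iota_v \]
is a surjective homomorphism. The element $g$ acts on the subtree above
$v$ as $s_v(g)$ acts on $T$. Another choice of $\iota_v$ changes $s_v$
by a conjugation. For a deeper vertex $w=\iota_v(w')$ we put
$\iota_w=\iota_v\iota_{w'}$ and $s_w=s_{w'}s_v$. These maps are the
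general form of the recursive formulae in \cite[\S 4]{Pil}.

\head{Inertia.} We use the following standard facts. Let $I<G$ be an
inertia group over the point $t=b$. The orbits of $I$ on $T_n$
correspond to the points $z\in f^{-n}(b)$, compatibly with $f$, and the
orbit of $z$ has $\deg_zf^n$ elements. If $f$ is tame, then $K/k(t)$ is
tame and $I$ is procyclic. By Abhyankar's lemma, if a tame Galois cover
has ramification index $\nu$ over $f(z)$, then its pullback by $f$ has
index $\nu/\gcd(\nu,\deg_zf)$ over $z$.

\begin{lemma}\label{lem:coset}
Let a profinite group act on a finite set $Y$, and let $N$ be a closed
normal subgroup. The mean number of fixed points of the elements of a
coset $gN$ equals the number of $N$-orbits on $Y$ preserved by $g$.
\end{lemma}

\pf Averaging over $N$ projects $\C^Y$ onto the span of the indicator
functions of the $N$-orbits. Both numbers are the trace of $g$ composed
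with this projection. \qed

\begin{lemma}\label{lem:exc}
An exceptional set is forward invariant, contains no critical point, and
lies in $P_f$.
\end{lemma}

\pf The first two claims are immediate from the definition. If
$z\notin P_f$, no iterated preimage of $z$ is critical. An exceptional
set containing $z$ would then contain the $d^n$ points of $f^{-n}(z)$
for all $n$. \qed

\section{Periodic covers}

\head{The operator.} For a class function $\varphi$ on $G$, set
\[ (\LL\varphi)(g)=\sum_{v\in T_1,\ gv=v}\varphi(s_v(g)). \]
This is the class function induced from $\varphi\circ s_v$, for any one
$v\in T_1$. Note that $\LL X_n=X_{n+1}$, with $X_0=1$.

Let $V$ be a representation of $G$, with character $\chi_V$. The vectors
fixed by $\ker s_v$ form a representation of $G_v/\ker s_v\cong G$,
which we denote by $f^*V$. The operation $f^*$ is additive and does not
increase dimension. Frobenius reciprocity gives, for every class
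function $\varphi\in L^2(G)$,
\begin{equation}\label{eq:adjoint}
\ip{\LL\varphi}{\chi_V}=\ip{\varphi}{\chi_{f^*V}} .
\end{equation}
Taking $V$ trivial shows that $\LL$ preserves integrals.

\begin{defn}
An irreducible representation $V$ of $G$ is {\rm\bf periodic} if
$(f^*)^nV\cong V$ for some $n\geq 1$. Let $G^0$ be the intersection of
the kernels of all periodic representations, and let
$\pi:G\to Q=G/G^0$ be the projection.
\end{defn}

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item For every vertex $w$ we have $\pi(G_w)=Q$, and there is an
automorphism $\theta_w$ of $Q$ with $\pi\circ s_w=\theta_w\circ\pi$ on
$G_w$. In particular $G^0$ is transitive on every $T_n$.
\item The irreducible representations of $Q$ are exactly the periodic
ones. If $W$ is one of them and $v\in T_1$, then
$f^*W\cong W\circ\theta_v^{-1}$.
\item The fixed field $M$ of $G^0$ is an increasing union of finite
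Galois extensions $Z$ of $k(t)$ such that, for $v\in T_1$,
\[ Z\cdot k(v)=\iota_v(Z),\qquad [Z\cdot k(v):Z]=d. \]
\end{enumerate}
\end{prop}

\pf Let $V$ be periodic. Dimension is constant along its cycle, so
$\ker s_v$ acts trivially on $V$. Also $f^*V$ is irreducible, since
otherwise $(f^*)^nV$ would be reducible for all $n\geq 1$. Thus $f^*$
permutes the periodic representations, and
$V|_{G_v}\cong (f^*V)\circ s_v$.

Let $\VV$ be a finite union of cycles. Let $\pi_\VV:G\to Q_\VV$ be the
finite quotient acting faithfully on the sum of its members. By the
previous paragraph, $\pi_\VV$ and $\pi_\VV\circ s_v$ have the same
kernel on $G_v$. The second map is surjective, so by counting the first
is surjective too. They therefore differ by an automorphism of $Q_\VV$.
For the fixed field $Z$ of $\ker\pi_\VV$, equality of kernels and
surjectivity are the two statements in (3). There are only countably
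many cycles, so (3) follows.

Passing to the limit over $\VV$ gives (1) on the first level, and
composing gives it on all levels. An irreducible representation $W$ of
$Q$ factors through some $Q_\VV$. Then
$f^*W\cong W\circ\theta_v^{-1}$, and $\theta_v$ has finite order on
$Q_\VV$. This proves (2). \qed

We regard the fields $Z$ in (3) as Galois covers of $\IP^1$ and call
them {\em periodic covers}. Each is isomorphic to its own pullback by
$f$. So $f$ lifts to a separable self-map $F:Z\to Z$ of degree $d$, and
$Z$ has genus at most one by the Riemann--Hurwitz formula.

We say that $f$ is {\em of affine type} if it is the quotient, by a
finite group, of $z^{\pm d}$ or of a self-map of a curve of genus one.
Over $\C$ these are the power, Chebyshev and Latt\`es maps \cite{Mil}.

\begin{prop}\label{prop:finite}
If $f$ is tame and not of affine type, then $Q$ is a finite subgroup of
$\mathrm{PGL}_2(k)$.
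\end{prop}

\pf All periodic covers have genus zero, so it suffices to bound their
degrees. A tame Galois cover of genus zero has degree at most $60$, or
else has signature $(e,e)$ or $(2,2,e)$ and degree $e$ or $2e$
respectively. Suppose a periodic cover $Z$ has such a signature with
$e>2d$. Let $E$ be the set of branch points of index $e$. By Abhyankar's
lemma, every point of $f^{-1}(E)$ has index at least $e/d>2$, so it lies
in $E$. The two points of $Z$ over $E$ thus form a completely invariant
set for $F$. Then $F$ is conjugate to $z^{\pm d}$, and $f$ is of affine
type, a contradiction. \qed

\section{A formula for the fixed-point proportion}

For $\sigma\in Q$ let $G_\sigma=\pi^{-1}(\sigma)$, with its
$G^0$-invariant probability measure $\mu_\sigma$. Let $u$ be the
indicator function of $A$, and put
\[ H(\sigma)=\mu_\sigma(A\cap G_\sigma). \]
We also view $H$ as a class function on $G$. It is the orthogonal
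projection of $u$ to the functions which factor through $Q$.

\begin{lemma}\label{lem:invariant}
Almost everywhere we have $\LL u=u$, $H\circ\theta_w=H$ for every vertex
$w$, and $\LL^nH=X_nH$.
\end{lemma}

\pf If $g$ fixes an end passing through $v\in T_1$, then $s_v(g)\in A$.
So $\LL u\geq u$. The two sides have the same integral, and hence agree
almost everywhere. By (\ref{eq:adjoint}),
\begin{equation}\label{eq:coeff}
\ip{u}{\chi_{f^*V}}=\ip{u}{\chi_V}\qquad\mbox{for every }V .
\end{equation}
Let $W$ be an irreducible representation of $Q$ and let $v\in T_1$. By
Proposition \ref{prop:Q}(2) and (\ref{eq:coeff}),
\[ \ip{H\circ\theta_v}{\chi_W}=\ip{H}{\chi_{f^*W}}
=\ip{u}{\chi_{f^*W}}=\ip{u}{\chi_W}=\ip{H}{\chi_W}. \]
So $H\circ\theta_v=H$, and the same follows for deeper vertices. Thus
$H\circ s_v=H$ on $G_v$, which gives $\LL(X_nH)=X_{n+1}H$. \qed

The next statement is the heart of the proof. It says that $u$ is
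recovered from $H$ by iterating the recursion.

\begin{prop}\label{prop:key}
For every representation $V$ of $G$ and all sufficiently large $n$,
\[ \ip{u}{\chi_V}=\ip{X_nH}{\chi_V}. \]
\end{prop}

\pf By Lemma \ref{lem:invariant} and (\ref{eq:adjoint}), the difference
of the two sides is $\ip{u-H}{\chi_{V_n}}$, where $V_n=(f^*)^nV$. The
dimension of $V_n$ is eventually constant. From then on the number of
its irreducible summands is nondecreasing and bounded. So there is $n_0$
such that, for each irreducible summand $W$ of $V_{n_0}$, all the
representations $W_j=(f^*)^jW$ are irreducible. It suffices to show that
$\ip{u-H}{\chi_{W_j}}=0$ for large $j$.

If two of the $W_j$ are isomorphic, then $W_j$ is periodic for large
$j$. It then factors through $Q$, and so its character is orthogonal to
$u-H$.

Otherwise the characters of the $W_j$ are orthonormal. By
(\ref{eq:coeff}) the number $\ip{u}{\chi_{W_j}}$ does not depend on $j$,
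so it is zero by Bessel's inequality. Moreover no $W_j$ is periodic. By
Proposition \ref{prop:Q}(2) none factors through $Q$, and therefore
$\ip{H}{\chi_{W_j}}=0$ as well. \qed

\head{The orbit counts.} Let $N_j$ be the kernel of the action of $G^0$
on $T_j$. It is normal in $G$ and has finite index in $G^0$. Since $G^0$
is transitive, $N_j$ has a bounded number of orbits on $T_n$ as $n$
varies. So the $G$-set $N_j\backslash T_n$ is the same for all large
$n$. Call it $Y_j$, and let $\chi_j(g)$ be the number of fixed points of
$g$ in $Y_j$.

There are equivariant surjections $Y_{j+1}\to Y_j\to T_j$, and every end
of $T$ determines a point of $Y_j$. Hence the sets $\{\chi_j>0\}$
decrease, and their intersection is $A$. By Lemma \ref{lem:coset}:
\begin{itemize}
\item[(a)] $\chi_j$ is the average of $X_n$ over the cosets of $N_j$,
for large $n$;
\item[(b)] $\chi_j$ is the average of $\chi_{j+1}$ over the cosets of
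$N_j$;
\item[(c)] $\int\chi_j\,d\mu_\sigma=1$ for every $\sigma\in Q$;
\item[(d)] $c_j(\sigma):=\int\chi_j^2\,d\mu_\sigma$ is the number of
$G^0$-orbits on $Y_j\times Y_j$ preserved by $\sigma$.
\end{itemize}
By (b), the positive integers $c_j(\sigma)$ are nondecreasing in $j$. We
define
\[ c(\sigma)=\lim_{j\to\infty}c_j(\sigma)\in\{1,2,\dots,\infty\}. \]

\begin{thm}\label{thm:formula}
For every separable map $f$,
\[ \FPP(f)=\int_Q\frac{d\sigma}{c(\sigma)} . \]
More precisely, the following hold for almost every $\sigma\in Q$, and
so for every $\sigma$ when $Q$ is finite.
\begin{enumerate}
\item $H(\sigma)=1/c(\sigma)$.
\item If $c(\sigma)<\infty$, then $A\cap G_\sigma$ is open in
$G_\sigma$, and each element of $G_\sigma$ fixes at most $c(\sigma)$
ends.
\end{enumerate}
\end{thm}

\pf Let $u_j$ be the average of $u$ over the cosets of $N_j$. Let $V$ be
an irreducible representation of $G/N_j$. The function $H\chi_V$ factors
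through $G/N_j$, and $H$ is real. So Proposition \ref{prop:key} and (a)
give, for large $n$,
\[ \ip{u_j}{\chi_V}=\ip{u}{\chi_V}=\ip{X_nH}{\chi_V}
=\ip{\chi_jH}{\chi_V}. \]
By the Peter--Weyl theorem, the class functions $u_j$ and $\chi_jH$ on
$G/N_j$ agree almost everywhere. The map $G/N_j\to Q$ has finite fibers.
So for almost every $\sigma$,
\begin{equation}\label{eq:fiber}
u_j=H(\sigma)\,\chi_j\quad\mbox{at every point of }G_\sigma,
\mbox{ for all }j .
\end{equation}
Fix such a $\sigma$.

By (c) and the Cauchy--Schwarz inequality,
$\mu_\sigma(\chi_j>0)\geq 1/c_j(\sigma)$. Letting $j\to\infty$ gives
$H(\sigma)\geq 1/c(\sigma)$. This proves (1) when $H(\sigma)=0$. If
$H(\sigma)>0$, then (\ref{eq:fiber}) gives $\chi_j\leq 1/H(\sigma)$ on
$G_\sigma$. By (c) we get $c_j(\sigma)\leq 1/H(\sigma)$, and (1)
follows. Integrating (1) gives the formula.

Suppose $c(\sigma)<\infty$. Then $\chi_j\leq c(\sigma)$ on $G_\sigma$.
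Distinct ends determine distinct points of $Y_j$ for large $j$, which
bounds the number of fixed ends. The integers $c_j(\sigma)$ are
eventually constant. By (b), $\chi_j$ is an orthogonal projection of
$\chi_{j+1}$ in $L^2(\mu_\sigma)$, so equality of norms forces
$\chi_{j+1}=\chi_j$ on $G_\sigma$ for large $j$. For such $j$ we have
$A\cap G_\sigma=\{\chi_j>0\}\cap G_\sigma$, which is open in $G_\sigma$.
\qed

\begin{cor}\label{cor:finite}
Suppose $Q$ is finite, as it is when $f$ is tame and not of affine type.
Then
\[ \FPP(f)=\frac{1}{|Q|}\sum_{\sigma\neq 1}\frac{1}{c(\sigma)} \]
is a rational number. We have $c(\sigma)<\infty$ if and only if the
functions $X_n$ are uniformly bounded on $G_\sigma$. In particular
$\FPP(f)=0$ if $Q$ is trivial.
\end{cor}

\pf The identity fixes infinitely many ends, so $c(1)=\infty$. Each
$X_n$ has mean one on $G_\sigma$ by Lemma \ref{lem:coset}. So a uniform
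bound $X_n\leq B$ there implies $H(\sigma)\geq 1/B$.

Conversely, suppose $c(\sigma)<\infty$. The set $Q^+=\{H>0\}$ contains
$\sigma$ and is preserved by every $\theta_w$. The set $A$ meets
$\pi^{-1}(Q^+)$ in an open set. By compactness there is $L$ such that
every element of $\pi^{-1}(Q^+)$ with a fixed point in $T_L$ lies in
$A$. Let $g\in G_\sigma$ fix a vertex of $T_{n+L}$ above $w\in T_n$.
Then $s_w(g)\in A$, so $w$ lies on an end fixed by $g$. There are at
most $c(\sigma)$ such $w$. Hence $X_{n+L}(g)\leq d^Lc(\sigma)$. \qed

\head{Example.} For $f=z^2-2$ over $\C$, the group $G$ consists of the
maps $x\mapsto\pm x+b$ of the $2$-adic integers, and $Q=\{\pm1\}$. Here
$Y_j=\mathbb{Z}/2^j$. The $G^0$-orbits on pairs are indexed by the
difference of the two entries, and two differences are preserved by
$-1$. So $c(-1)=2$, and we recover the known value $\FPP(f)=1/4$.

\section{Exceptional sets}

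\begin{thm}\label{thm:main}
If $f$ is tame and has no exceptional set, then $\FPP(f)=0$.
\end{thm}

\pf Suppose that $\FPP(f)>0$. We construct an exceptional set. By
Theorem \ref{thm:formula} there is $\sigma\in Q$ such that
\begin{equation}\label{eq:few}
\mbox{each element of $G_\sigma$ fixes only finitely many ends.}
\end{equation}
In particular $\sigma\neq 1$.

\head{Case of genus one.} Suppose some periodic cover $Z$ has genus one,
and let $\nu(z)$ be its ramification index over $z$. The lift $F$ is
unramified, so $\nu(f(z))=\nu(z)\deg_zf$. Let $\Gamma$ be the set where
$\nu$ is maximal. It is finite and nonempty. The identity shows that
$z\in\Gamma$ if and only if $\deg_zf=1$ and $f(z)\in\Gamma$. So $\Gamma$
is exceptional.

\head{Case of genus zero.} Now suppose all periodic covers have genus
zero. Each has at most three branch points, so $M$ has a finite branch
set $B$. Since periodic covers are their own pullbacks, $f(B)\subset B$.
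Choose $m\geq 1$ such that $f^m$ fixes every point of $f^m(B)$.

We first place $\sigma$ in an inertia group over a periodic point. Take
$w\in T_m$ and $g\in G_w$ with $\pi(g)=\sigma$. The element
$\theta_w(\sigma)\neq 1$ acts on each sufficiently large periodic cover
as a M\"obius transformation with one or two fixed points. Taking an
inverse limit of these finite sets, we find a place $\mathfrak p$ of $M$
fixed by $\theta_w(\sigma)$, lying over some $b\in B$. Then $g$ fixes
the place $\iota_w(\mathfrak p)$ of $\iota_w(M)=M\cdot k(w)$, which lies
over $w=b$. Its restriction to $M$ is fixed by $\sigma$ and lies over
$t=a$, where $a=f^m(b)$. Note that $f^m(a)=a$. Let $I<G$ be the inertia
group of a place of $K$ extending this restriction. Then
$\sigma\in\pi(I)$.

Next we show that $e=\deg_af^m$ equals $1$. If a periodic cover has
index $\nu$ over $a$, Abhyankar's lemma gives $\nu=\nu/\gcd(\nu,e)$. So
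every finite quotient of $\pi(I)$ has order prime to $e$. As $I$ is
procyclic, we can lift $\sigma$ to an element $\gamma\in I$ whose
$\ell$-component is trivial for each prime $\ell$ dividing $e$. The
point $a\in f^{-mj}(a)$ corresponds to an $I$-orbit $O_j\subset T_{mj}$
of size $e^j$. The group $I$ acts on it through a cyclic quotient of
order $e^j$, so $\gamma$ fixes $O_j$ pointwise. Each $O_{j+1}$ maps onto
$O_j$. Hence $\gamma$ fixes at least $e^j$ ends for every $j$, and
(\ref{eq:few}) forces $e=1$.

Finally, set
\[ \Gamma=\{z\ :\ f^n(z)=a\mbox{ and }\deg_zf^n=1
\mbox{ for some }n\geq 0\}. \]
Since $e=1$, we may always take $n\geq 1$ here, and so
$f^{-1}(\Gamma)-C_f=\Gamma$. It remains to see that $\Gamma$ is finite.
Its points are preperiodic. The set $P_f$ is a finite union of forward
orbits, so it contains only finitely many preperiodic points. If
$\Gamma$ were infinite, it would contain a point $z\notin P_f$. No
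iterated preimage of $z$ is critical. Hence the $I$-orbits corresponding
to $z$ and to all its iterated preimages are single vertices. Then
$\gamma$ fixes the whole subtree above a vertex, contradicting
(\ref{eq:few}). \qed

\head{Remark.} The proof also recovers the theorem of \cite{FR} that a
complex polynomial not of affine type has $\FPP=0$. In that case $M$ is
itself a periodic cover of genus zero. Its points over $\infty$ form a
completely invariant set for $F$. There is only one such point, since
two would make $f$ of affine type. So every $\sigma\in Q$ lies in the
inertia group over $\infty$. This is a critical fixed point, and the
argument above for $e=1$ shows that (\ref{eq:few}) fails.

\head{Periodic points over finite fields.} We use the following form of
Chebotarev's theorem; see \cite{JKMT}. Let $\varphi\in\F_q(z)$ be
separable, and suppose $\F_q$ is algebraically closed in the splitting
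field of $\varphi(z)=t$. Let $\delta$ be the proportion of elements of
$\Mon(\varphi)$ with a fixed point. Then $\varphi(\IP^1(\F_q))$ has
density $\delta+O(q^{-1/2})$ in $\IP^1(\F_q)$, with a constant depending
only on $\deg\varphi$.

\begin{cor}\label{cor:periodic}
Let $f$ have no exceptional set over the algebraic closure of its field
of definition.
\begin{enumerate}
\item If $f\in\F_q(z)$ is tame, the proportion of periodic points in
$\IP^1(\F_{q^n})$ has lower limit zero as $n\to\infty$.
\item If $f$ is defined over a number field, the proportion of periodic
points of its reduction modulo a prime, over the residue field, has
lower limit zero as the prime varies.
\end{enumerate}
\end{cor}

\pf Periodic points lie in the image of $f^j$, for every $j$. Fix $j$
and let $k_j$ be the constant field of the splitting field of
$f^j(z)=t$. In (1), apply Chebotarev's theorem to $\varphi=f^j$ over the
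fields $\F_{q^n}$ containing $k_j$. In (2), apply it at the primes which
split completely in $k_j$, omitting the finitely many at which the
Galois closure of $f^j$ has bad reduction. In both cases the lower limit
is at most the proportion of elements of $\Mon(f^j)$ with a fixed point.
By Theorem \ref{thm:main} this tends to zero with $j$. \qed

\section{Changing the normalization}

Precomposing a map $\beta$ with a M\"obius transformation does not
change it as a covering, but it changes the tower. The following lemma
isolates a property of the covering which survives a one-parameter
family of such changes.

\begin{lemma}\label{lem:normal}
Let $r\geq 2$ be nonzero in $k$. Let $\beta$ be a separable map of
degree at least two with $\beta(w^r)=\Phi(w)^r$, where $\Phi\in k(w)$
satisfies $\Phi(\zeta w)=\zeta^{\pm1}\Phi(w)$ for all $r$-th roots of
unity $\zeta$, with a fixed sign. Suppose the splitting field of
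$\beta(z)=t$ contains $t^{1/r}$, and that every element of $\Mon(\beta)$
which moves $t^{1/r}$ has exactly one fixed point. Then for every
$\lambda\in k^*$ the map $f(z)=\beta(\lambda z)$ satisfies
\[ \FPP(f)\geq 1-1/r . \]
\end{lemma}

\pf The character $\varepsilon(g)=g(t^{1/r})/t^{1/r}$ maps $G$ onto the
$r$-th roots of unity. Let $g$ fix $v\in T_1$, and put
$y=\lambda^{1/r}\iota_v(t^{1/r})$. Then
$g(y)=\varepsilon(s_v(g))\,y$ and $\Phi(y)^r=\beta(\lambda v)=t$. It
follows that $\varepsilon(g)=\varepsilon(s_v(g))^{\pm1}$. If
$\varepsilon(g)\neq 1$, then $g$ has exactly one fixed point $v\in T_1$,
and again $\varepsilon(s_v(g))\neq 1$. By induction $g$ has exactly one
fixed point on every level, so $g\in A$. \qed

\head{The Chebyshev dessin.} Let $k=\C$ and let $n\geq 3$ be odd. Define
$\rho_n$ and $\beta_n$ by
\[ \rho_n(w)=\frac{(1+w)^n-(1-w)^n}{(1+w)^n+(1-w)^n},\qquad
\beta_n(w^2)=\rho_n(w)^2 . \]
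The map $\beta_n$ is conjugate to the Chebyshev polynomial of degree
$n$. Its critical values are $0,1,\infty$. The point $1$ is fixed and
totally ramified, the points $0$ and $\infty$ are fixed and unramified,
and all other zeros and poles are double. We call a map a {\em dynamical
Belyi map} if its postcritical set lies in $\{0,1,\infty\}$.

\begin{thm}\label{thm:examples}
Let $\lambda\in\C^*$ and $f(z)=\beta_n(\lambda z)$.
\begin{enumerate}
\item $\FPP(f)\geq 1/2$, with equality if $n\geq 5$.
\item If $n\geq 5$ and $\lambda\neq 1$, then $f$ is not of affine type.
\item If $\beta_n(\lambda)=0$, then $f$ is a dynamical Belyi map.
\end{enumerate}
\end{thm}

\pf Put $z=w^2$, $t=\beta_n(z)$ and $x=(1+w)/(1-w)$. Then
$\sqrt t=\rho_n(w)=(x^n-1)/(x^n+1)$. The splitting field of
$\beta_n(z)=t$ is $\C(x)$. Its Galois group is the dihedral group
generated by $x\mapsto e^{2\pi i/n}x$ and $x\mapsto 1/x$, acting
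naturally on $n$ points. The elements which move $\sqrt t$ are the
reflections, and each has exactly one fixed point because $n$ is odd. So
Lemma \ref{lem:normal} applies with $r=2$.

Let $F(w)=\rho_n(\sqrt\lambda\,w)$. Squaring identifies the tree of
preimages of $\sqrt t$ under $F$ with $T$, and identifies the group of
$F$ with $\ker\varepsilon$. Hence
\[ \FPP(f)=\tfrac12+\tfrac12\FPP(F). \]
The map $F$ has two critical points, both totally ramified. Suppose it
has an exceptional set $\Gamma$, containing $s\leq 2$ of its critical
values. Counting the preimages of $\Gamma$ gives
$n|\Gamma|=|\Gamma|+ns$. Thus $s>0$ and $n-1$ divides $s$, which is
impossible for $n\geq 5$. By Theorem \ref{thm:main} we have $\FPP(F)=0$,
and (1) follows.

The only totally ramified point of $f$ is $1/\lambda$, and it is not
fixed if $\lambda\neq 1$. So $f$ is not a power or Chebyshev map. The
local degrees of a Latt\`es map divide $4$ or $6$ \cite{Mil}, and $n$
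does not. This proves (2). In (3), $f$ fixes $0$ and $\infty$ and sends
$1$ to $0$. \qed

\head{Remark.} The same dessin also has normalizations of proportion
zero. Precompose $\beta_n$ with a M\"obius transformation carrying
$0,1,\infty$ to three of its critical points. The result is a dynamical
Belyi map whose postcritical points are all critical. By Lemma
\ref{lem:exc} and Theorem \ref{thm:main}, its fixed-point proportion
vanishes.

\head{Example.} The smallest case is visible by hand. Take
\[ f(z)=\beta_3(4z)=\frac{4z(4z+3)^2}{(12z+1)^2}. \]
Its only totally ramified point $1/4$ is not fixed, and $P_f$ contains
$0,\infty,1,196/169$. A Latt\`es map with a point of local degree $3$
has only three postcritical points, so $f$ is not of affine type.
Nevertheless, for every prime $p\geq 5$, at least half of the points of
$\IP^1(\F_p)$ are periodic.

Indeed, $f(w^2)=\rho_3(2w)^2$, and $\rho_3$ is cubing in the coordinate
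$x=(1+w)/(1-w)$. If $p\equiv 2\pmod 3$, cubing permutes $\IP^1(\F_p)$,
and so $f$ permutes the nonzero squares. If $p\equiv 1\pmod 3$, cubing
permutes the group $\{x^{p+1}=1\}$, which corresponds to
$\{w^p=-w\}\cup\{\infty\}$. In this case $f$ permutes the nonsquares. In
both cases $f$ also fixes $0$ and $\infty$.

\head{Example.} The value $1/2$ can be exceeded. The identity
\[ z(z+8)^3-64(z-1)^3=(z^2-20z-8)^2 \]
shows that $\beta(z)=z(z+8)^3/(64(z-1)^3)$ is a Belyi map with cycle
types $(3,1)$, $(2,2)$, $(3,1)$ over $0,1,\infty$. Its monodromy group
is $A_4$. The cubic subextension of its splitting field is branched only
over $0$ and $\infty$, so it is $\C(t^{1/3})$. The elements moving
$t^{1/3}$ are the $3$-cycles. Lemma \ref{lem:normal} applies with
$\Phi(w)=w(w^3+8)/(4(w^3-1))$, and $\FPP(\beta(\lambda z))\geq 2/3$ for
all $\lambda\neq0$.

\head{Wild ramification.} The polynomial $z(z-1)^{q-1}$ over $\F_q$ has
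critical values $0$ and $\infty$, and exceptional set $\{0\}$. We keep
this covering but identify domain and range so that $0$ and $\infty$ are
exchanged. The exceptional set disappears, while the fixed-point
proportion stays positive.

\begin{thm}\label{thm:wild}
Let $q\geq 3$ be a prime power and let
$f(z)=1/\big(z(z-1)^{q-1}\big)\in\F_q(z)$. Then $f$ is separable, has no
exceptional set, and satisfies $\FPP(f)\geq (q-2)/(q-1)$. For every $n$,
it permutes the elements of $\F_{q^n}^*$ which are not $(q-1)$-th
powers. Thus Theorem \ref{thm:main} and Corollary \ref{cor:periodic}(1)
fail without tameness.
\end{thm}

\pf The derivative of $z(z-1)^{q-1}$ is $-(z-1)^{q-2}$. So $f$ is
separable, with $C_f=\{1,\infty\}$ and $P_f=\{0,\infty\}$. Since
$f(0)=\infty$ is critical, Lemma \ref{lem:exc} shows that there is no
exceptional set.

Put $\Phi(w)=1/(w^q-w)$. Then $f(w^{q-1})=\Phi(w)^{q-1}$, and
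$\Phi(\zeta w)=\zeta^{-1}\Phi(w)$ for $\zeta\in\F_q^*$. With
$z=w^{q-1}$, the splitting field of $f(z)=t$ is $k(w)$. Its Galois group
consists of the maps $w\mapsto\zeta w+b$ with $\zeta\in\F_q^*$ and
$b\in\F_q$, acting naturally on $q$ points. Such a map moves
$t^{1/(q-1)}=\Phi(w)$ exactly when $\zeta\neq 1$, and then it has
exactly one fixed point. Lemma \ref{lem:normal} gives the bound on
$\FPP(f)$.

For the last claim, let
$S_\zeta=\{w\in\overline{\F}_q^{\,*}: w^{q^n}=\zeta w\}$ for
$\zeta\in\F_q^*$. The $\F_q$-linear map $w\mapsto w^q-w$ preserves the
finite group $S_\zeta\cup\{0\}$. For $\zeta\neq 1$ it is injective
there, because its kernel $\F_q$ does not meet $S_\zeta$. So $\Phi$ maps
$S_\zeta$ bijectively onto $S_{1/\zeta}$. Hence $\Phi$ permutes the
$\F_q^*$-orbits in $\bigcup_{\zeta\neq1}S_\zeta$. The map
$w\mapsto w^{q-1}$ identifies these orbits with the elements of
$\F_{q^n}^*$ which are not $(q-1)$-th powers, and it carries $\Phi$ to
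$f$. \qed

\end{document}
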